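# One sketch suffices: a short proof of rank-sensitive dynamic matrix rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Brand, Kumar and Zhang showed that the rank $r$ of a dynamic $n\times n$ matrix can be maintained in time $\tilde O(r^{1.405})$ per entry update, and $\tilde O(r^{1.528}+z)$ per column update changing $z$ entries. We give a short proof. It multiplies the matrix on each side by one sparse random matrix and runs a known dynamic algorithm on a corner of the product. The sketch is analysed from scratch, over every field, by a short induction. We also reprove their basis and full-rank submatrix theorems, replacing the gadget construction in the latter by one $4\times4$ block matrix.

## 1. Introduction

Let $A\in\mathbb F^{n\times n}$ undergo updates. Write $r$ for its current rank and $\operatorname{nnz}(A)$ for its number of nonzero entries. A *column update* changes $z$ entries of one column. An *entry update* is the case $z=1$.

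### Known results

The starting point is the following dimension-dependent bound. It is due to van den Brand, Nanongkai and Saranurak [BNS], using a reduction of Sankowski [San]. We quote the exponents for the matrix multiplication bounds used in [BKZ], where $\omega<2.372$.

**Fact.** After $O(m^\omega)$ preprocessing, the rank of an $m\times m$ matrix can be maintained, with high probability, in worst-case time $O(m^{1.405})$ per entry update, or $O(m^{1.528})$ per column update.

The main theorem of van den Brand, Kumar and Zhang replaces the dimension by the rank.

**Theorem 1** ([BKZ, Theorems 1.1 and 1.2]). *Suppose a black box maintains the rank of an $m\times m$ matrix with preprocessing time $P(m)$ and time $U(m,z)$ per column update changing $z$ entries. Then the rank of $A$ can be maintained with preprocessing time $\tilde O(\operatorname{nnz}(A)+P(r))$ and worst-case update time*
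$$\tilde O\bigl(z+U(r,z)+P(r)/r\bigr).$$
*The answers are correct with high probability, even against an adversary who sees them.*

*In particular, after $\tilde O(\operatorname{nnz}(A)+r^\omega)$ preprocessing, the rank can be maintained in time $\tilde O(r^{1.405})$ per entry update, or $\tilde O(r^{1.528}+z)$ per column update.*

The proof in [BKZ] is the only one I know. It imports the rank-preserving sketch of Cheung, Kwok and Lau [CKL, §2]. The analysis of that sketch uses random "magical" graphs, Hall's theorem, a union bound over vertex subsets, the Schwartz–Zippel lemma and a field extension. Fischer and Schmidt [FS] recently gave a simplified analysis of a related sketch, which also uses Hall's theorem and Schwartz–Zippel over a large field.

Each of these sketches serves one target rank. Accordingly, [BKZ] keeps $O(\log n)$ independent sketches at each of $O(\log n)$ scales, and switches them on and off subject to three invariants.

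### What is new

The contribution is the proof. Sections 2 and 3 prove the reduction in Theorem 1 without using any cited result. As in [BKZ], the Fact only supplies the black box. There are three simplifications.

1. **One sketch serves all ranks.** We keep a single matrix $LAR^\top$, and every sufficiently large top-left corner of it has rank $r$.
2. **Its analysis is elementary.** It rests on the observation that a subspace not containing $e$ cannot contain both $y$ and $y+e$. It needs no graphs, polynomials or field extensions.
3. **One rebuilding rule and one queue** replace the activation scheme.

The price is a larger polylogarithmic factor. An update becomes $O(\log^4 n)$ black-box updates instead of $O(\log n)$, which leaves the stated bounds unchanged.

Section 4 proves the other two reductions of [BKZ]. For the submatrix theorem, a short kernel computation replaces the forest gadgets, matching lemmas and Cauchy–Binet expansion of [BKZ, §3].

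Several ideas are borrowed. Sparse random matrices with graded densities go back to Wiedemann [Wie]; see also [CEK+]. Kaltofen and Saunders [KS] read the rank from a leading block of a randomly preconditioned matrix. Lemma 2 is a sparse variant of Odlyzko's bound [Odl] on the probability that a random sign vector lies in a subspace. The schedule is standard global rebuilding [Ove].

### Conventions

Time counts field and word operations, and update times are worst-case. The notation $\tilde O$ hides powers of $\log n$. In time bounds, $r$ means $\max(r,1)$. As usual, the cost bounds $P$ and $U$ are known, nondecreasing, and grow by at most a constant factor when their arguments double. Also $P(m)\ge m^2$, the time to read the input.

"With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ over a run of $n^c$ updates, for any prescribed constant $c$. We write $\gamma$ for a constant that is sufficiently large in terms of $c$. A randomized black box is taken to err with probability at most $n^{-\gamma}$ per answer. On small matrices, a majority vote of $O(\log n)$ copies ensures this.

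**Adaptive adversaries.** Each algorithm below reproduces the output of a deterministic rule, such as "report the rank". Fix the adversary's coins and let it play against that rule. This yields a fixed update sequence. If our algorithm makes no error on that sequence, then the real interaction produces the same sequence. It therefore suffices to analyse a fixed sequence of updates.

## 2. The sketch

An *$m$-dart* is a random vector $\varepsilon e_h$, where $h$ is uniform in $\{1,\dots,m\}$, $e_h$ is the $h$-th unit vector, and $\varepsilon\in\{0,1\}$ is an independent fair bit.

**Lemma 2.** *Let $y_0\in\mathbb F^m$, and let $W\subseteq\mathbb F^m$ be a subspace with $\dim W+t\le m/2$. If $u_1,\dots,u_t$ are independent $m$-darts, then*
$$\Pr[\,y_0+u_1+\dots+u_t\in W\,]\le(3/4)^t .$$

*Proof.* Induct on $t$, the case $t=0$ being trivial. Write $y=y_0+u_1+\dots+u_{t-1}$ and $u_t=\varepsilon e_h$, and condition on $h$. The event requires $y\in W+\mathbb Fe_h$, which by induction has probability at most $(3/4)^{t-1}$.

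If $e_h\notin W$, then at most one of $y$ and $y+e_h$ lies in $W$, so the bit $\varepsilon$ halves this bound. This applies to at least half of the values of $h$, since $W$ contains at most $\dim W\le m/2$ unit vectors. Averaging over $h$ gives the extra factor $3/4$. ∎

Put $d=\lceil\gamma\log n\rceil$, and let $m(k)$ be the least power of two that is at least $2(k+d)$. Put $K=3n+3$ and $N=m(K)$.

Define a random matrix $L\in\mathbb F^{N\times n}$ as follows. **Each column is a sum of independent darts, namely $d$ of the $m$-darts for each $m=1,2,4,\dots,N$.** Different columns are independent.

A column has at most $s=d(1+\log_2N)=O(\log^2n)$ nonzero entries and can be sampled in time $\tilde O(1)$. Let $L_k$ consist of the first $m(k)$ rows of $L$.

**Lemma 3.** *For every fixed matrix $M$ with $n$ rows and every $k\le K$,*
$$\Pr\bigl[\operatorname{rank}(L_kM)<\min(k,\operatorname{rank}M)\bigr]\le k\,(3/4)^d .$$

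*Proof.* Let $g=\min(k,\operatorname{rank}M)$ and $m=m(k)$. The reduced column echelon form of $M$ gives vectors $v_1,\dots,v_g$ in its column space and indices $i_1,\dots,i_g$ such that $v_a(i_b)$ is $1$ if $a=b$ and $0$ otherwise.

Condition on all darts except the $m$-darts of columns $i_1,\dots,i_g$. Then $L_kv_a$ is a fixed vector plus the $d$ remaining darts of column $i_a$. These darts do not affect $L_kv_b$ for $b\ne a$.

The span of $L_kv_1,\dots,L_kv_{a-1}$ has dimension less than $k\le m/2-d$. By Lemma 2, it contains $L_kv_a$ with probability at most $(3/4)^d$. A union bound over $a$ finishes the proof. ∎

## 3. Proof of Theorem 1

Let $R$ be an independent copy of $L$, and put $B=LAR^\top$. Its top-left $m(k)\times m(k)$ corner is $B_k=L_kAR_k^\top$.

Apply Lemma 3 to $L$ and $A$. Then, with $L$ fixed, apply it to $R$ and $(L_kA)^\top$. A union bound shows that w.h.p., at all times and for all $k\le K$,
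$$\min(k,r)\le\operatorname{rank}B_k\le r. \tag{1}$$
In particular, $\operatorname{rank}B_k=r$ whenever $k\ge r$.

**Step 1: maintain $B$.** Store the nonzero entries of $A$ and $B$ in balanced search trees, and sample each column of $L$ or $R$ when it is first needed.

Adding a vector $v$ with $z$ nonzero entries to column $j$ of $A$ adds $(Lv)(Re_j)^\top$ to $B$. This changes at most $s$ columns, in at most $sz$ positions each. It therefore splits into at most $s^2$ column updates of at most $z$ entries each. In particular, entry updates become entry updates.

Thus $B$ is built in time $\tilde O(\operatorname{nnz}(A))$ and updated in time $\tilde O(z)$. Passing an update to a black box running on an $m\times m$ corner takes at most $\tau=\tilde O(z+U(m,z))$ steps.

**Step 2: find the initial rank.** Initialize the black box on $B_k$ for $k=1,2,4,\dots$ until it reports a rank below $k$. By (1), this happens at the first $k>r$, and the reported value is $r$. The time is $\tilde O(P(r))$.

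**Step 3: follow the rank.** Divide the updates into phases. A phase that starts at rank $\rho$ lasts for $\ell=\lfloor\rho/2\rfloor+1$ updates. During it we prepare a black-box instance on the corner $B_{3\rho+3}$. This instance supplies the answers during the next phase and is then discarded. The first instance is built during preprocessing and also serves the first phase.

An update changes the rank by at most one. So throughout the two phases in which an instance exists,
$$\rho/4-3/2\;\le\; r\;\le\;9\rho/4+5/2\;\le\;3\rho+3 .$$
Hence its corner has rank exactly $r$ and dimension $m=O(r+\log n)$. Also $\ell=\Omega(r+1)$.

We prepare the instance using a first-in-first-out queue of jobs. The first job copies the corner entry by entry and initializes the black box, in at most $T=\tilde O(P(m))$ steps. Each update appends a job of cost at most $\tau$, which writes the new values of the changed entries into the instance.

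After each update, we run the queue for $\tau+\lceil T/\ell\rceil$ steps, with the $\tau$ of that update. The backlog falls by at least $T/\ell$ per update until it is zero, so the queue is empty at the end of the phase. The instance then holds the current corner. Changes to $B$ during the copying are harmless, because every changed entry is later overwritten by its latest value.

At most two instances exist at any time. The worst-case update time is therefore
$$\tilde O\bigl(z+U(m,z)+P(m)/\ell\bigr)=\tilde O\bigl(z+U(r,z)+P(r)/r\bigr).$$
The numerical bounds follow from the Fact, since $\omega-1<1.405$. ∎

## 4. Bases and full-rank submatrices

We now prove the two companion reductions of [BKZ]. Both hold w.h.p. against an adversary who sees the outputs.

**Theorem 4** ([BKZ, Theorems 1.4 and 1.5]). *Given a rank black box with preprocessing time $P(m)$ and column-update time $U(m)$, a column basis of $A$ can be maintained in time $\tilde O(z+U(r)+P(r)/r)$ per column update. With the Fact, this is $\tilde O(z+r^{1.528})$.*

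**Theorem 5** ([BKZ, Theorems 1.6 and 1.7]). *Suppose a black box with preprocessing time $P(m)$ and entry-update time $U(m)$ detects the first time an $m\times m$ matrix becomes singular. Then sets $I,J$ with $|I|=|J|=r$ and $\det A_{I,J}\ne0$ can be maintained with preprocessing time $O(P(n)+n^\omega)$ and entry-update time $\tilde O(U(n))$. With the Fact, these are $O(n^\omega)$ and $\tilde O(n^{1.405})$.*

In this section we assume, as [BKZ] does throughout, that $\mathbb F$ has a subset $\Sigma$ of size $\lceil n^\gamma\rceil$. Otherwise we work in an extension field, which changes no linear dependencies.

It suffices to maintain a column basis in both theorems. Indeed, for Theorem 5 we run the algorithm on $A$ and on $A^\top$ to get a column basis $J$ and a row basis $I$. Then $A=XA_{I,*}$ for some $X$. So $XA_{I,J}=A_{*,J}$ has rank $r$, and $A_{I,J}$ is nonsingular.

### The common algorithm

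Let $a_1,\dots,a_n$ be the columns of $A$. Compute an initial basis $J$ in time $O(n^\omega)$ by fast Gaussian elimination [IMH]. When column $j$ is updated, follow this deterministic rule:

> Remove $j$ from $J$ if it is present, and apply the update. Then do the following twice: add to $J$ the least $i$ with $a_i\notin\operatorname{span}(A_{*,J})$, if there is one.

The set $J$ stays independent. It loses at most one element, and the rank grows by at most one, so it ends as a basis.

We find $i$ by binary search on random combinations of columns, an idea used in [BKZ, §4.3]; compare also [SY]. Choose $x\in\Sigma^n$ uniformly, once, and put
$$b_p=x_1a_1+\dots+x_pa_p .$$
If $a_1,\dots,a_p$ all lie in $\operatorname{span}(A_{*,J})$, so does $b_p$. If some $a_i$ with $i\le p$ does not, then for fixed other coordinates, at most one value of $x_i$ puts $b_p$ in the span. The sets $J$ produced by the rule do not depend on $x$. So w.h.p. every search succeeds, using $O(\log n)$ tests of the form "is $b_p$ independent of $A_{*,J}$?"

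Write
$$C=[\,a_1,\dots,a_n,b_1,\dots,b_n\,]=AQ,$$
where $Q$ is a fixed $n\times2n$ matrix. Let $C_S$ denote the columns of $C$ indexed by $S$. We keep $S=J$, except that a test inserts $n+p$ into $S$, asks whether $C_S$ has independent columns, and deletes $n+p$ again.

Each update of $A$ thus causes $O(\log n)$ insertions and deletions in $S$, and two properties hold.

- **(a)** The columns of $C_S$ are independent, apart from at most one test column.
- **(b)** An update of $A$ does not change $C_S$, because at that moment $S=J$ and $j\notin J$.

It remains to implement the tests. From now on we condition on a successful choice of $x$, so the intended sequence of matrices $C_S$ is fixed.

### Proof of Theorem 5

Choose $G\in\Sigma^{2n\times n}$ uniformly, once. Let $D$ be the $2n\times2n$ diagonal indicator matrix of $S$, and write $\mathbb I$ for identity matrices. Run the black box on the $6n\times6n$ matrix
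$$H=\begin{pmatrix}\mathbb I&G&0&\mathbb I\\0&\mathbb I&A&0\\0&0&\mathbb I&Q\\D&0&0&\mathbb I\end{pmatrix}.$$

Consider a kernel vector $(w_1,w_2,w_3,w_4)$. The last three block rows say that $w_4=-Dw_1$, $w_3=QDw_1$ and $w_2=-CDw_1$. The first then says
$$(\mathbb I-D-GCD)\,w_1=0 .$$
For $i\notin S$, column $i$ of this last matrix is $e_i$. Its $S\times S$ block is $-G_{S,*}C_S$. Hence **$H$ is nonsingular if and only if $G_{S,*}C_S$ is nonsingular.**

If $C_S$ has dependent columns, then $G_{S,*}C_S$ is singular. Otherwise $C_S$ has a left inverse, so $\det(G_{S,*}C_S)$ is a nonzero polynomial of degree $|S|$ in the entries of $G$. By the Schwartz–Zippel lemma, it vanishes with probability at most $|S|/|\Sigma|$. So w.h.p. the black box answers every test correctly.

An entry update of $A$, an insertion into $S$ and a deletion from $S$ each change one entry of $H$. By (a), only a test can make $H$ singular. We undo each test by restoring the memory cells it overwrote, so the black box never has to continue from a singular matrix.

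The update time is $O(U(6n)\log n)=\tilde O(U(n))$. The preprocessing time is $O(P(6n)+n^\omega)=O(P(n)+n^\omega)$. ∎

### Proof of Theorem 4

Maintain $LA$, together with the sums $\sum_{j\in\Delta}x_j(LA)_{ij}$ for every row $i$ and every dyadic interval $\Delta$. This takes time $\tilde O(z)$ per update. Every prefix is a disjoint union of $O(\log n)$ dyadic intervals, so any entry of $LC$ can be read in time $\tilde O(1)$.

Consider the $N\times N$ matrix $B'=[\,LC_S\mid0\,]$, represented by a list of the indices in $S$. An insertion appends an index, and a deletion moves the last index into the gap. Either operation changes at most two columns of $B'$, and changes $r'=\operatorname{rank}C_S$ by at most one. By (b), nothing else changes $B'$.

Let $r'\le k\le K$. By (a), $|S|\le r'+1\le m(k)$. So the $m(k)\times m(k)$ corner of $B'$ is $[\,L_kC_S\mid0\,]$, which w.h.p. has rank $r'$ by Lemma 3.

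We can therefore run Step 3 of Section 3 on $B'$ and $r'$, counting each insertion or deletion as one update. We pass an update to an $m\times m$ corner by reading its changed columns, so $\tau=\tilde O(m+U(m))$. A test is answered by comparing $r'$ with $|S|$.

Finally, $|r'-r|\le2$ and $r\le P(r)/r$. Hence each update of $A$ takes time $\tilde O(z+U(r)+P(r)/r)$. ∎
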